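\documentclass[aps,pre,10pt,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}

\title{Cumulants of nonlinear Hawkes networks at arbitrary coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cumulants of every order of a large nonlinear Hawkes network are given, to leading order, by a finite sum over trees built from the weight matrix and the statistics of single neurons. The weights are random but frozen, have either sign, and are of size $d^{-1/2}$ in a dense network of $d$ neurons, so that each neuron receives input fluctuations of order one. The result holds on any finite time interval and at any coupling strength. The cumulant of $n$ distinct neurons is of order $d^{-(n-1)/2}$, and the root mean square error of the formula is $O(d^{-n/2})$. At second order this proves the linear response formula for correlations in these networks, with an optimal error bound. At higher orders, convergent motifs that are absent from the linear Hawkes process contribute at leading order.
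\end{abstract}

\maketitle

\section{Introduction}

In a Hawkes process \cite{Hawkes}, every event changes the rate of later events. The model owes much of its popularity in neuroscience to the fact that its correlations can be read off from its connectivity. Hawkes expressed the covariance density through the resolvent of the interaction kernel, and Pernice et al.\ \cite{Pernice} interpreted the result as a sum over network motifs. Jovanovi\'c, Hertz and Rotter \cite{JHR} then used the cluster representation \cite{Oakes} to write cumulants of all orders as sums over family trees. Their argument needs linear, excitatory interactions, and they named inhibition and nonlinear rates \cite{BM} as the open cases.

Real neurons are nonlinear and are inhibited. It has nevertheless long been common practice to apply Hawkes's covariance formula to them, with the kernel replaced by a measured or computed linear response \cite{GS,Lindner,Trousdale}. Ocker et al.\ \cite{Ocker} organized the corrections into a formal loop expansion, which is controlled when input fluctuations are small. However, if a neuron has $d$ synapses of size $d^{-1/2}$, its input fluctuations are of order one. The neuron cannot be linearized, and the loops are not small.

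For this regime Shen and Hu \cite{ShenHu} proposed that the covariance matrix still has the linear form. Clark \cite{Clark} and Wakhloo \cite{Wakhloo} derived this by cavity and diagrammatic methods. The closest work to ours is that of Wakhloo and Mizera \cite{WM}. They obtain the stationary version of our equation (\ref{cov}) for a broad class of spiking models, together with the scaling $d^{-(n-1)/2}$ of higher cumulants. These derivations proceed order by order in perturbation theory, or assume properties of the cavity fields. Rigorous results on large networks have mostly concerned limit laws of a few neurons or of population averages \cite{BAG,Erny,PRS}. They do not determine the small correlations between particular neurons in a particular network. Rigorous formulas of that kind exist for the two-point function of the equilibrium Sherrington--Kirkpatrick model at high temperature \cite{ABSY,BSXY}.

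In this paper we prove a tree formula for the cumulants of all orders of nonlinear networks with inhibition, on a finite time interval and with no smallness condition on the coupling. The neurons may be heterogeneous and may depend on their own past. The connections may be sparse, and reciprocal connections may be correlated. We are not aware of an earlier proof with a controlled remainder even for $n=2$, or of an earlier general formula for the leading term when $n\geq3$.

The proof is a cavity argument for the generating functional, and it leads to equations of Thouless--Anderson--Palmer type \cite{TAP,RH}. We borrow a gradient computation in the manner of Bakry and \'Emery \cite{BE}, the iteration of Poincar\'e inequalities \cite{GoS} and their link to cumulants through Appell polynomials (see, e.g., \cite{LZ}), and Chatterjee's integration by parts in the disorder \cite{Chatterjee}. The new step is to run the cavity argument in the sum-of-squares norm of entire cumulant tensors. In that norm, removing a single neuron gives enough precision at every order.

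\section{Preliminaries}

\subsection{Basic definitions}

We observe $d$ neurons during $(0,T]$. The spike train $N_i$ of neuron $i$ is a random finite set, identified with its counting measure. For a spike train $x$ we write $|x|$ for the number of spikes and $x(f)=\sum_{s\in x}f(s)$. Brackets $\av{\cdot}$ denote averages over the spike trains \emph{at fixed connectivity}. Variances and joint cumulants $k(\cdot,\dots,\cdot)$ refer to this average.

Cumulant densities contain delta functions, so we integrate them against test functions. Fix $n\geq2$ and measurable functions $\psi_1,\dots,\psi_n$ bounded by $1$. For a multi-index $\bi=(i_1,\dots,i_n)$, set
\begin{equation}
k^{\bi}=k\big(N_{i_1}(\psi_1),\dots,N_{i_n}(\psi_n)\big).
\end{equation}
We write $(f,g)=\int_0^Tfg\,dt$, summed over components if there are several, and $\dagger$ for the adjoint under this pairing. Euclidean norms of real vectors and tensors are denoted by $|\cdot|$, and operator norms of matrices by $\|\cdot\|$.

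\subsection{The nonlinear Hawkes network}

\subsubsection{The conditional rate representation}

Let $h$ be a measurable synaptic kernel that vanishes on $(-\infty,0]$. We write $h_s=h(\cdot-s)$ and also use $h$ for the operator of convolution with $h$. Let $W$ be a real $d\times d$ matrix with zero diagonal. Neuron $i$ fires at the conditional rate
\begin{equation}
\lambda_i(t)=\phi_i\big(t,N_i,V_i(t)\big),\qquad V_i=\sum_jW_{ij}\xi_j,\qquad \xi_j=\xi[N_j],\qquad \xi[x]=\sum_{s\in x}h_s .
\end{equation}
The measurable function $\phi_i(t,x,v)$ depends on $x$ only through the spikes before $t$. It can describe a stimulus, adaptation and relative refractoriness. We make two assumptions, with arbitrary finite constants $C_0,C_1,\dots$.

\medskip\noindent
\textbf{(H1)} The $\phi_i$ are smooth in $v$, with $C_0^{-1}\leq\phi_i\leq C_0$ and $|\partial_v^p\phi_i|\leq C_p$. Also $|h|\leq C_0$.

\medskip\noindent
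\textbf{(H2)} The pairs $\omega_{ij}=(W_{ij},W_{ji})$, $i<j$, are independent. There are $\eps\in(0,1]$ and $\sigma_{ij}=\sigma_{ji}\in[0,\eps]$ such that
\begin{equation}
\sum_j\sigma_{ij}^2\leq C_0,\qquad \sum_j|\E\,\omega_{ij}|^2\leq C_0\eps^2,\qquad \E|\omega_{ij}|^p\leq C_p\,\eps^{p-2}\sigma_{ij}^2\quad(p\geq2).
\end{equation}

Here $\E$ is the average over $W$, and $\eps$ is the size of one synapse. Gaussian weights with variance $g^2/d$ and mean $O(1/d)$ satisfy (H2) with $\eps=d^{-1/2}$, for every $g$. Weights $\pm\kappa^{-1/2}$ with symmetric signs, each present with probability $\kappa/d$, satisfy it with $\eps=\kappa^{-1/2}$.

Fix any $\rho<\infty$ and let $\Omega=\{\|W\|\leq\rho\}$. For large $\rho$, the probability of $\Omega$ tends to one in both examples, provided that $\kappa\geq\log d$ in the second \cite{BvH}. Unless stated otherwise, $C$ denotes a constant that depends only on $n,T,\rho$ and the $C_p$. It never depends on $d$ or $\eps$.

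\subsubsection{The likelihood representation}

There is no cluster representation, and we use the likelihood in its place. Let $\pi$ be the law of a unit-rate Poisson process on $(0,T]$. The law of the network has density $\prod_iL_i(N_i,V_i)$ with respect to $\pi^{\otimes d}$, where
\begin{equation}\label{lik}
L_i(x,V)=\exp\Big(T-\int_0^T\phi_i(t,x,V(t))\,dt\Big)\prod_{t\in x}\phi_i(t,x,V(t)).
\end{equation}
Injecting a bounded current $v(t)$ into neuron $i$ replaces $V_i$ by $V_i+v$, and preserves (H1) with the same constants. We write $\av{\cdot}^{i,v}$ for averages in this network. A prime denotes a derivative with respect to the function $V$. The score
\begin{equation}
S_i[g]=(\log L_i)'[g]=\int_0^Tg\;\partial_v\log\phi_i\;(dN_i-\lambda_i\,dt)
\end{equation}
has mean zero.

\subsection{Single-neuron statistics}

Suppose that we inject a current into one neuron of the intact network and record only that neuron. The outcome is described by
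\begin{equation}\label{Psi}
\Psi_i(v,u)=\log\av{e^{N_i(u)}}^{i,v}-\av{N_i(u)}=(u,\chi_iv)+\tfrac12(u,c_iu)+\cdots .
\end{equation}
The operator $\chi_i$ is the linear response of the neuron, and $c_i$ is its autocovariance. The higher Taylor coefficients are its higher autocumulants and the responses of these to input. No term contains $v$ alone, because $\Psi_i(v,0)=0$.

Let $\mu_p$ be the $p$th moment measure of $\pi$, that is, the sum of the Lebesgue measures on $(0,T]^p$ and on all its diagonals. The components of the $p$th derivative $\Psi_i^{(p)}$ at the origin are signed measures with
\begin{equation}\label{meas}
|\Psi_i^{(p)}|\leq C\mu_p\qquad(p\leq n).
\end{equation}
Indeed, each derivative of $\log L_i$ is an integral against a measure bounded by $C(dN_i+dt)$, and $N_i$ is a thinning of a Poisson process of rate $C_0$. Integrating one variable of a measure bounded by $C\mu_p$ against a bounded function leaves a measure bounded by $C\mu_{p-1}$. In particular, $h\chi_i$, $\chi_ih$ and $hc_i$ have bounded kernels. The first two are causal, since a current cannot affect earlier spikes.

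\section{The cumulant densities of the network}

The statistics (\ref{Psi}) already contain two effects of the network: the echo of a neuron's own spikes, and the fluctuations of its input. These are described by
\begin{equation}
K_i=\sum_jW_{ij}W_{ji}\,h\chi_j,\qquad \Delta_i=\sum_jW_{ij}^2\,hc_jh^\dagger ,
\end{equation}
and must be subtracted so that they are not counted twice. We regard $\chi,c,\Delta$ as diagonal matrices of operators and define
\begin{equation}
M_{ij}=W_{ij}h-\delta_{ij}K_ih,\qquad G=\chi M,\qquad \Lambda=c-\chi\Delta\chi^\dagger .
\end{equation}

We now construct the approximation $\tau^{\bi}$ to $k^{\bi}$. For $n=2$ it is
\begin{equation}\label{cov}
\tau^{ij}=\Big(\psi_1,\big[(1-G)^{-1}\Lambda\,(1-G^\dagger)^{-1}\big]_{ij}\,\psi_2\Big).
\end{equation}
This is Hawkes's formula, with the signed effective kernel $G$ and with the diagonal operator $\Lambda$ in place of the rates.

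For higher orders we keep track of both arguments of $\Psi_i$. A \emph{field} is a collection $y=(v_i,u_i)_{i\leq d}$ of bounded functions of time. Put $\Psi(y)=\sum_i\Psi_i(v_i,u_i)$ and $\nabla\Psi=(\delta\Psi/\delta v,\delta\Psi/\delta u)$, and define
\begin{equation}\label{BHR}
\bH(v,u)=(\chi^\dagger u,\ \chi v+cu),\qquad \bB(r,m)=(Mm-\Delta r,\ M^\dagger r),\qquad \bR=(1-\bB\bH)^{-1}.
\end{equation}
The operators $\bH=\Psi^{(2)}$ and $\bB$ are symmetric. The inverses in (\ref{cov}) and (\ref{BHR}) always exist, by causality (Appendix \ref{appC}). Let $\bJ_a$ be the field whose only nonzero component is $u_{i_a}=\psi_a$. For $n=3$ there is a single term,
\begin{equation}
\tau^{i_1i_2i_3}=\Psi^{(3)}[\bR\bJ_1,\bR\bJ_2,\bR\bJ_3].
\end{equation}
For general $n\geq3$ the procedure is as follows.
\begin{enumerate}
\item List the trees with leaves labeled $1,\dots,n$ whose internal nodes are unlabeled and have degree at least $3$. There are $1$, $4$ and $26$ of them for $n=3,4,5$.
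\item Evaluate each tree by passing fields toward leaf $n$:
\begin{enumerate}
\item leaf $a<n$ sends $\bR\bJ_a$;
\item an internal node that is not adjacent to leaf $n$ and receives $y^1,\dots,y^p$ sends $\bR\bB\,\Psi^{(p+1)}[y^1,\dots,y^p,\,\cdot\,]$;
\item the node adjacent to leaf $n$, on receiving $y^1,\dots,y^p$, returns the number $\Psi^{(p+1)}[y^1,\dots,y^p,\bR\bJ_n]$.
\end{enumerate}
\item Let $\tau^{\bi}$ be the sum of these numbers.
\end{enumerate}

\begin{theorem}\label{main}
Assume (H1) and (H2). For every $n\geq2$ and all finite $T$ and $\rho$, we have $\sum_{\bi}(k^{\bi})^2\leq Cd$ on $\Omega$, and
\begin{equation}\label{maineq}
\E\Big[\mathbf 1_\Omega\sum_{i_1,\dots,i_n=1}^d\big(k^{\bi}-\tau^{\bi}\big)^2\Big]\leq C\eps^2d .
\end{equation}
\end{theorem}

The proof is given in Appendices \ref{appA}--\ref{appC}. In a dense network $\eps^2d=1$, so the squared errors of all $d^n$ cumulants add up to $O(1)$.

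Suppose in addition that the neurons are identical and that the law of $W$ is invariant under relabeling. All multi-indices with distinct entries then contribute equally to (\ref{maineq}). For each of them,
\begin{equation}
\E\big[\mathbf 1_\Omega(k^{\bi})^2\big]^{1/2}\leq Cd^{-(n-1)/2},\qquad
\E\big[\mathbf 1_\Omega(k^{\bi}-\tau^{\bi})^2\big]^{1/2}\leq C\eps\,d^{-(n-1)/2}.
\end{equation}
The formula thus predicts the cumulant of specified neurons in the realized network.

\section{Integrated cumulants and network motifs}

When all $\psi_a=1$, the $k^{\bi}$ are the cumulants of the spike counts. For $n=2$, let $\ell_1\leq\dots\leq\ell_d$ and $\hat\ell_1\leq\dots\leq\hat\ell_d$ be the eigenvalues of $(k^{ij})$ and $(\tau^{ij})$. Theorem \ref{main} and the Hoffman--Wielandt inequality give
\begin{equation}
\E\Big[\mathbf 1_\Omega\,\frac1d\sum_j(\ell_j-\hat\ell_j)^2\Big]\leq C\eps^2 .
\end{equation}
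The count covariance matrix therefore has asymptotically the same eigenvalue distribution as its linear counterpart.

For any $n$, inserting the convergent series $\bR=\sum_p(\bB\bH)^p$ turns $\tau^{\bi}$ into a sum over motifs. Each node carries a single-neuron statistic. Each link is either an on-site correction or a synapse, which joins a $u$ argument of the presynaptic node to a $v$ argument of the postsynaptic node. In the family trees of \cite{JHR}, all synapses point away from a common ancestor. Here several synapses may also converge on one node.

The following example shows that convergent motifs alone can make $\sum_{\bi}(k^{\bi})^2$ of order $d$, and that (\ref{maineq}) cannot be improved in general. Take $d/2$ sources with rate $1$ and $d/2$ targets with rate $\phi(V_i)$, where $\phi(v)=2+\sin(v+\pi/4)$. The weights from sources to targets are independent and uniform on $\{\pm\eps\}$, with $\eps=d^{-1/2}$, and all other weights vanish. Let $h=\mathbf 1_{t>0}$ and $T=1/4$, and choose $\rho$ so that $\mathbb P(\Omega)\to1$.

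\begin{proposition}
In this network, for every $n\geq2$ and all large $d$,
\begin{equation}
\E\Big[\mathbf 1_\Omega\sum(k^{ij_1\cdots j_{n-1}})^2\Big]\geq d/C,
\end{equation}
where the sum runs over targets $i$ and distinct sources $j_1,\dots,j_{n-1}$. For $n=2$, the left side of (\ref{maineq}) is at least $\eps^2d/C$.
\end{proposition}

\begin{proof}
Write $\delta_w\phi=\phi(\cdot+w)-\phi$. A Poisson variable $P$ of mean $t$ satisfies $\av{(P-t)f(P)}=t\av{f(P+1)-f(P)}$. Since the sources are independent,
\begin{equation}\label{example}
k^{ij_1\cdots j_{n-1}}=\int_0^Tt^{n-1}\av{\delta_{W_{ij_1}}\cdots\delta_{W_{ij_{n-1}}}\phi(V_i(t))}\,dt
=\prod_aW_{ij_a}\Big(\int_0^Tt^{n-1}\av{\phi^{(n-1)}(V_i(t))}\,dt+O(\eps)\Big).
\end{equation}
By Chebyshev's inequality, $|\sum_jW_{ij}|\leq1$ with probability at least $1/2$. In that case $\av{V_i(t)^2}\leq t^2+t/2\leq3/16$. Hence, for each $p\geq1$, $\av{\phi^{(p)}(V_i(t))}$ has constant sign and modulus at least $1/4$. This proves the first claim.

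For $n=2$, equation (\ref{cov}) gives $\tau^{ij}=W_{ij}\int_0^Tt\av{\phi^{(1)}(V_i(t))}dt$. By the first equality in (\ref{example}),
\[
k^{ij}-\tau^{ij}=\tfrac12\eps^2\int_0^Tt\av{\phi^{(2)}(V_i(t))}\,dt+O(\eps^3).
\]
There are $d^2/4$ such pairs, and $d^2\eps^4=\eps^2d$.
\end{proof}

For linear rates, (\ref{example}) vanishes when $n\geq3$. The equivalence with a linear Hawkes process on the same graph therefore holds at second order and fails, in general, at every higher order.

\section{Discussion}

We have shown that the weights and the single-neuron statistics of a large nonlinear Hawkes network determine its joint cumulants of all orders, up to a relative error of the size of one synapse. The tree structure found in \cite{JHR} survives inhibition, nonlinearity and strong coupling. The loops of \cite{Ocker} are not negligible, but at leading order they only modify the nodes and produce the two corrections $K_i$ and $\Delta_i$. No single neuron is linearized, which explains how linear response theory can succeed when input fluctuations are large.

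The result has several limits. The constants grow with $T$, so we do not prove the stationary formulas of \cite{ShenHu,Clark,Wakhloo,WM}; that would need mixing estimates uniform in $d$. The rates are smooth and bounded above and below, which excludes hard thresholds and absolute refractoriness. Tightly balanced networks, whose mean weights are of order $d^{-1/2}$, fall outside (H2). Finally, (\ref{maineq}) controls typical entries and the bulk of the spectrum. It does not resolve a single collective mode, such as the population average.

\appendix

\section{Bounds on cumulant tensors}\label{appA}

In this appendix we assume (H1), and $W$ is a fixed matrix with zero diagonal and $\|W\|\leq\rho$.

A \emph{local family} is a collection $X_j=X_j(N_j,V_j)$ in which $X_j(x,V)$ is smooth in the bounded function $V$. We require that $X_j$ and each of its derivatives be bounded by a polynomial in $|x|$, uniformly in $j$ and $V$. Examples are $\lambda_j(t)$, $N_j(\psi)$, $\xi_j(t)$ and $S_j[g]$, together with their products and directional derivatives. Constants may depend polynomially on the bounds of the families involved.

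Let $D_{j,s}F$ be the change in a function $F$ of the spike trains when a spike at time $s$ is added to $N_j$, all other spikes being kept. Write $D_sF=(D_{j,s}F)_j$. For a local family,
\begin{equation}\label{jac}
(D_{j,s}X_l)_{l,j}=QA,\qquad Q=\operatorname{diag}\big((1+|N_l|)^q\big),\qquad \|A\|\leq C,
\end{equation}
for some $q$, with $q=0$ for the rates. Indeed, $D_{l,s}X_l=O(Q_{ll})$, while for $l\neq j$
\[
D_{j,s}X_l=X_l'[h_s]\,W_{lj}+O(Q_{ll}W_{lj}^2).
\]
The matrix $(W_{lj}^2)$ has row and column sums at most $\rho^2$, so any matrix that it dominates entrywise has norm at most $\rho^2$.

\begin{lemma}\label{poinc}
Let $F$ be bounded by a polynomial in the total number of spikes. For $p=2,4,8,\dots$, with $C$ depending also on $p$,
\[
\|F-\av F\|_{L^p}\leq C\sup_s\big\||D_sF|\big\|_{L^p}.
\]
\end{lemma}

\begin{proof}
For a configuration $x$ of spikes up to time $t$, let $F_t(x)$ be the mean of $F$ when the network is continued from $x$. Let $\mathcal L_t=\sum_l\lambda_l(t)D_{l,t}$. Conditioning on the next spike gives $(\partial_t+\mathcal L_t)F_t=0$ for almost every $t$, with $F_T=F$. Put $\zeta_l=D_{l,t}F_t$. Dynkin's formula for $F_t^2$ gives
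\begin{equation}\label{dynkin}
\Var F=\int_0^T\sum_l\av{\lambda_l\zeta_l^2}\,dt .
\end{equation}
Fix $s<t$ and set $Y_j=D_{j,s}F_t$, $Z_{jl}=D_{l,t}Y_j$ and $A_{lj}=D_{j,s}\lambda_l(t)$. Applying $D_{j,s}$ to the equation for $F_t$ gives $(\partial_t+\mathcal L_t)Y_j=-\sum_lA_{lj}(\zeta_l+Z_{jl})$. Therefore
\begin{align*}
(\partial_t+\mathcal L_t)|Y|^2&=\sum_{j,l}\lambda_lZ_{jl}^2-2\sum_{j,l}Y_jA_{lj}(\zeta_l+Z_{jl})\\
&\geq-2\|A\||Y||\zeta|-\sum_jY_j^2\sum_l\frac{A_{lj}^2}{\lambda_l}\ \geq\ -C\big(|Y|^2+|\zeta|^2\big),
\end{align*}
where we completed the square in $Z_{jl}$ and used (\ref{jac}). Thus $f(s,t)=\av{|D_sF_t|^2}$ satisfies
\[
f(s,t)\leq f(s,T)+C\int_t^T\big(f(s,t')+f(t',t')\big)\,dt'.
\]
Gr\"onwall's lemma in $t$ gives $f(s,s)\leq Cf(s,T)+C\int_s^Tf(t,t)dt$. A second application gives $f(s,s)\leq C\sup_{s'}f(s',T)$. With (\ref{dynkin}), this proves the case $p=2$.

For larger $p$, assume $\av F=0$ and let $\delta=\sup_s\||D_sF|\|_{L^p}$. Applying the case $p=2$ to $F^{p/2}$ gives
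\[
\|F\|_{L^p}^p\leq\|F\|_{L^{p/2}}^p+C\big(\|F\|_{L^p}^{p-2}\delta^2+\delta^p\big).
\]
The claim follows by induction and Young's inequality.
\end{proof}

\begin{lemma}\label{tensor}
Let $X^1,\dots,X^\ell$ be local families, $\ell\geq1$. For $z\in\mathbb R^d$ and $F\in L^2$,
\[
\Var\sum_jz_jX^1_j\leq C|z|^2,\qquad \sum_{j_1,\dots,j_\ell}k(F,X^1_{j_1},\dots,X^\ell_{j_\ell})^2\leq C\Var F .
\]
\end{lemma}

\begin{proof}
Stack the families into one vector $X=(X_\alpha)$, for which (\ref{jac}) still holds with a rectangular $A$. Define the symmetric Appell tensors $\mathcal P_\ell$ by the formal identity
\[
e^{\eta\cdot X}/\av{e^{\eta\cdot X}}=\sum_\ell\mathcal P_\ell\cdot\eta^{\otimes\ell}/\ell!\,.
\]
For $\ell\geq1$ we have $\av{\mathcal P_\ell}=0$, and the entries of $\av{F\mathcal P_\ell}$ are $k(F,X_{\alpha_1},\dots,X_{\alpha_\ell})$. By duality, both claims follow from
\begin{equation}\label{appell}
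\|z\cdot\mathcal P_\ell\|_{L^p}\leq C|z|
\end{equation}
for deterministic symmetric tensors $z$.

We prove (\ref{appell}) for all $p$ by induction on $\ell$. The case $\ell=0$ is trivial. Let $A_j$ be the $j$th column of $A$. Shifting $X$ by $QA_j$ in the generating function gives
\[
D_{j,s}(z\cdot\mathcal P_\ell)=\sum_{q=1}^\ell\binom\ell q A_j^{\otimes q}\cdot\Theta_q,\qquad
(\Theta_q)_{\alpha_1\dots\alpha_q}=Q_{\alpha_1\alpha_1}\cdots Q_{\alpha_q\alpha_q}\;z_{\alpha_1\dots\alpha_q\bullet}\cdot\mathcal P_{\ell-q}.
\]
The numbers $A_j^{\otimes q}\cdot\Theta_q$ are the diagonal entries of $(A^{\mathsf T})^{\otimes q}\Theta_q$, so their squares sum to at most $C|\Theta_q|^2$. The entries of $Q$ have bounded moments of all orders. By the inequalities of Minkowski and H\"older and the induction hypothesis,
\[
\big\||\Theta_q|\big\|_{L^p}^2\leq C\sum_{\alpha_1,\dots,\alpha_q}\|z_{\alpha_1\dots\alpha_q\bullet}\cdot\mathcal P_{\ell-q}\|_{L^{2p}}^2\leq C|z|^2 .
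\]
Lemma \ref{poinc} completes the induction.
\end{proof}

We now restate these bounds for generating functions. Let $\mathcal A$ be the algebra of real polynomials in variables $\theta_{ja}$, $j\leq d$, $a\leq n-1$, in which terms of degree $n$ or more are discarded. Give it the Euclidean norm $\|\cdot\|$ of the coefficients. A monomial is a product of two monomials in at most $2^n$ ways, so multiplication is a bounded map from the Hilbert tensor product $\mathcal A\otimes\mathcal A$ to $\mathcal A$. Smooth functions and functionals of $\mathcal A$-valued arguments are defined by their finite Taylor expansions about the constant term.

For a family $f=(f_j)$ in $\mathcal A$, let $\|f\|_\op=\sup_{|z|\leq1}\|\sum_jz_jf_j\|$. Operator norms multiply under tensor products, so
\begin{equation}\label{had}
\max_j\|f_j\|\leq\|f\|_\op\leq\Big(\sum_j\|f_j\|^2\Big)^{1/2},\qquad \|(f_jg_j)_j\|_\op\leq C\|f\|_\op\|g\|_\op .
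\end{equation}

Put $\vartheta_j=\sum_a\theta_{ja}\psi_a$ and define the tilted average
\[
\av F_\theta=\av{Fe^{\sum_jN_j(\vartheta_j)}}\big/\av{e^{\sum_jN_j(\vartheta_j)}}\in\mathcal A,
\]
with associated cumulants $k_\theta$. Up to factorials, the coefficients of $k_\theta(F_1,\dots,F_p)$ are ordinary cumulants with additional arguments $N_j(\psi_a)$. Lemma \ref{tensor} therefore gives
\begin{gather}
\|\av F_\theta-\av F\|^2+\sum_{j_1,\dots,j_\ell}\|k_\theta(F,X^1_{j_1},\dots,X^\ell_{j_\ell})\|^2\leq C\Var F,\label{T1}\\
\|\av X_\theta-\av X\|_\op\leq C.\label{T2}
\end{gather}

\section{Removing one neuron}\label{appB}

Fix a neuron $i$. Condition on the weights among the other neurons, and suppose that their matrix has norm at most $\rho$. Sums over neurons now exclude $i$. Write
\[
a_j=W_{ij},\qquad b_j=W_{ji},\qquad \omega_j=(a_j,b_j),\qquad \omega=(\omega_j)_j .
\]
In this appendix $\E$ is the average over $\omega$. For $q\geq2$, (H2) gives $\sum_j\E(|\omega_j|^q/\eps^{q-2})^p\leq C$ for each integer $p\geq1$. By independence,
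\begin{equation}\label{mom}
\sum_j|\omega_j|^q=O(\eps^{q-2})\quad\text{in every }L^p,\ p<\infty .
\end{equation}
For $\mathcal A$-valued functions of $\omega$, we write $f\approx g$ if
\[
\E\big[\mathbf 1_{|\omega|\leq2\rho}\|f-g\|^2\big]^{1/2}\leq C\eps,
\]
uniformly in any time arguments. By (\ref{mom}), if $\|f\|_\op\leq C$ on $\{|\omega|\leq2\rho\}$ and $|z_j|\leq|\omega_j|^2$, then
\begin{equation}\label{negl}
\sum_jz_jf_j\approx0 .
\end{equation}

\subsection{Integration by parts in the weights}

The next lemma is a vector-valued, non-Gaussian form of the device used in \cite{Chatterjee}.

\begin{lemma}\label{stein}
Let $f_j(\omega)\in\mathcal A$ be twice continuously differentiable. Suppose that $\sum_j\|\partial f_j(\omega)\|^2\leq\Pi^2$ for every partial derivative $\partial$ of order $0$, $1$ or $2$, where $\Pi=\Pi_0(1+|\omega|)^q$. Then, for $\beta=a$ or $\beta=b$, with $C$ depending also on $q$,
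\[
\E\Big\|\sum_j\beta_jf_j-\sum_j\beta_j\,\omega_j\cdot\nabla_{\omega_j}f_j\Big\|^2\leq C\Pi_0^2\eps^2 .
\]
\end{lemma}

\begin{proof}
We may take $\Pi_0=1$. Let $\omega^j$ be $\omega$ with $\omega_j$ set to zero, and define $\omega^{jl}$ likewise. By Taylor's formula, the expression inside the norm differs from $\sum_j\beta_jf_j(\omega^j)$ by at most $C\Pi\sum_j|\omega_j|^3$, which is $O(\eps)$ in $L^2$. Moreover,
\[
\sum_j\|f_j(\omega^j)\|^2\leq C\Pi^2(1+|\omega|^2).
\]
Since $|\E\beta|\leq C\eps$, we may thus replace $\beta_j$ by $\bar\beta_j=\beta_j-\E\beta_j$.

Expand $\E\|\sum_j\bar\beta_jf_j(\omega^j)\|^2$. The diagonal terms sum to at most $C\sum_j\sigma_{ij}^2\E\|f_j(\omega^j)\|^2\leq C\eps^2$. For $j\neq l$, let $f_{jl}=f_j(\omega^j)-f_j(\omega^{jl})$. By independence and centering, the $(j,l)$ term equals $\E[\bar\beta_j\bar\beta_l\,f_{jl}\cdot f_{lj}]$, where the dot is the inner product of $\mathcal A$. These terms sum to at most
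\[
\sum_{j\neq l}\E\big[\bar\beta_j^2\|f_{jl}\|^2\big]\leq C\sum_{j\neq l}\sigma_{ij}^2\,\E\|f_{jl}\|^2,
\]
because $f_{jl}$ does not depend on $\omega_j$. Finally,
\[
\|f_{jl}\|\leq|\omega_l|\big(\|\nabla_{\omega_l}f_j(\omega)\|+C\Pi(|\omega_j|+|\omega_l|)\big).
\]
The sum is therefore at most $C\,\E\big[\Pi^2\big(\eps^2|\omega|^2+\eps^2|\omega|^4+\sum_l|\omega_l|^4\big)\big]\leq C\eps^2$.
\end{proof}

\subsection{The cavity network}

For a bounded function $e$, let $\av\cdot^e$ be the average in the network without neuron $i$ in which each neuron $j$ receives the extra input $b_je$. We count this input as part of $V_j$. Appendix \ref{appA} applies to this network with constants independent of $b$ and $e$. Define $\av\cdot^e_\theta$ and $k^e_\theta$ as before, and set
\[
V(t)=\sum_ja_j\xi_j(t),\qquad U[g]=\sum_jb_jS_j[g].
\]
By (\ref{lik}), the full network is recovered through
\begin{equation}\label{decomp}
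\av F^{i,v}=\int\pi(dx)\,\av{F\,L_i(x,V+v)}^{\xi[x]},
\end{equation}
where $F$ is evaluated at $N_i=x$. The \emph{cavity field} $y^\circ_i=(v^\circ,u^\circ)$ is defined, using $e=0$, by
\begin{equation}
v^\circ(t)=\av{V(t)}^0_\theta-\av{V(t)}^0,\qquad u^\circ(s)=\vartheta_i(s)+\av{U[h_s]}^0_\theta .
\end{equation}
It has no constant term. By (\ref{T2}), $\|y_i^\circ(t)\|\leq C$ when $|\omega|\leq2\rho$.

Below, $\Phi(V)=\Phi(V(t_1),\dots,V(t_p))$ is a deterministic smooth function. Its \emph{size} is a bound on $\Phi$ and on its partial derivatives up to order $n+2$.

\begin{lemma}\label{cavity}
For deterministic bounded functions $e$ and $g$,
\begin{align}
\av{U[g]}^e_\theta&\approx\av{U[g]}^0_\theta,\label{c1}\\
k^e_\theta(U[g],\Phi)&\approx\av{\Phi'[K_ig]}^e_\theta,\qquad k^e_\theta(V(t),\Phi)\approx\av{\Phi'[\Delta_i(t,\cdot)]}^e_\theta,\label{c2}\\
\av{V(t)}^e_\theta&\approx\av{V(t)}^0+v^\circ(t)+(K_ie)(t),\label{c3}\\
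\av{\Phi(V)}^e_\theta&\approx\av{\Phi(V+v^\circ)}^e .\label{c4}
\end{align}
The constants are linear in the size of $\Phi$ and polynomial in $p$, $\|e\|_\infty$ and $\|g\|_\infty$.
\end{lemma}

\begin{proof}
Constants in this proof have the dependence just stated. Differentiating the likelihood gives
\begin{equation}\label{rule}
\partial_{b_l}k^e_\theta(F_1,\dots,F_\ell)=k^e_\theta(F_1,\dots,F_\ell,S_l[e])+\sum_qk^e_\theta(F_1,\dots,\partial_{b_l}F_q,\dots,F_\ell).
\end{equation}
For $\partial_{a_l}$ the first term is absent. For a local family, $\partial_{b_l}X_j=\delta_{jl}X_j'[e]$ and $\partial_{a_l}X_j=0$.

\emph{Step 1: comparison of local averages.} By (\ref{rule}),
\begin{equation}\label{fj}
f_j:=\av{X_j}^e_\theta-\av{X_j}^0_\theta=\int_0^1\Big(k^{\alpha e}_\theta(X_j,U[e])+b_j\av{X_j'[e]}^{\alpha e}_\theta\Big)\,d\alpha .
\end{equation}
Since $\Var U[e]\leq C|b|^2$, (\ref{T1}) gives $\sum_j\|f_j\|^2\leq C|b|^2$.

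Now let $|\omega|\leq2\rho$. The last bound and Lemma \ref{tensor} show that $F=\sum_jz_j(X_j-\av{X_j}^0)$ satisfies $\av{|F|}^e\leq C|z|$. Insert this in (\ref{decomp}). There $L_i(x,\cdot)$ is at most exponential in $|x|$, and $\|\xi[x]\|_\infty\leq C_0|x|$. As $|x|$ has all exponential moments under $\pi$, we get $|\av F|\leq C|z|$. Together with (\ref{T2}) and (\ref{fj}), this gives $\|\av X^e_\theta-\av X\|_\op\leq C$. Applying this to $X_j$, $\xi_j(t)$ and their product, and using (\ref{had}), we obtain
\begin{equation}\label{comp}
\big\|\big(k^e_\theta(X_j,\xi_j(t))-k(X_j,\xi_j(t))\big)_j\big\|_\op\leq C .
\end{equation}
The second cumulant here is that of the full, untilted network.

\emph{Step 2: proof of (\ref{c1}).} Take $X_j=S_j[g]$ in (\ref{fj}). We must show that $\sum_jb_jf_j\approx0$. By (\ref{rule}), a first or second derivative of $f_j$ is a sum of boundedly many terms. Each term is either a cumulant of $X_j$ with one or two fixed local variables, or is bounded and occurs for at most two values of $j$. By (\ref{T1}), Lemma \ref{stein} applies. It gives $\sum_jb_jf_j\approx\sum_jb_j^2\,\partial_{b_j}f_j$, where
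\[
\partial_{b_j}f_j=\av{X_jS_j[e]+X_j'[e]}^e_\theta-\av{X_j}^e_\theta\av{S_j[e]}^e_\theta .
\]
All three averages vanish at $\theta=0$. For the first, this follows by differentiating $\av{X_j}^e=0$ with respect to $b_j$. By (\ref{T2}) and (\ref{had}), the family $(\partial_{b_j}f_j)_j$ has bounded norm $\|\cdot\|_\op$. Now (\ref{negl}) proves (\ref{c1}).

\emph{Step 3: proof of (\ref{c2}).} We treat the more general variable
\[
F=\Phi(V(t_1),\dots,V(t_p);w),\qquad w_q=\av{V(t_q)}^e,
\]
and assume only that the first and second derivatives of $\Phi$ are bounded. Write $\partial_q\Phi$ for the derivative in $V(t_q)$. We have $\Var V(t)\leq C|a|^2$, and hence $\Var F\leq C|a|^2$. By (\ref{rule}), the first and second partial derivatives of $w$ with respect to $\omega$ are bounded by $C(1+|a|)$. Those of $F$, at fixed spike trains, are therefore bounded in $L^2$ by a polynomial in $|\omega|$.

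Let $X$ be a local family and set $f_j=k^e_\theta(X_j,F)$. A derivative of $f_j$ of order at most two is a sum of boundedly many cumulants. Each contains $F$ or a derivative of $F$, a local variable at $j$, and at most two local variables at fixed sites. By (\ref{T1}), Lemma \ref{stein} applies again. This time
\[
\omega_j\cdot\nabla_{\omega_j}f_j=a_j\sum_qk^e_\theta\big(X_j,\xi_j(t_q)\partial_q\Phi\big)+\sum_q(\omega_j\cdot\nabla_{\omega_j}w_q)\,k^e_\theta(X_j,\partial_{w_q}\Phi)+b_jk^e_\theta(X_j'[e],F)+b_jk^e_\theta(X_j,S_j[e],F).
\]
In the first sum we use the identity
\[
k(X,\xi Y)=k(X,\xi)\av Y+k(X,Y)\av\xi+k(X,\xi,Y).
\]
By (\ref{T1}), every cumulant that has $F$, $\partial_q\Phi$ or $\partial_{w_q}\Phi$ as a separate argument has a bounded sum of squared norms over $j$. By (\ref{negl}), all such terms can be dropped. What remains is
\[
k^e_\theta\Big(\sum_j\beta_jX_j,F\Big)\approx\sum_q\Big(\sum_j\beta_ja_j\,k^e_\theta(X_j,\xi_j(t_q))\Big)\av{\partial_q\Phi}^e_\theta .
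\]
By (\ref{comp}) and (\ref{negl}), we may replace $k^e_\theta$ by $k$ in the inner sum. That sum then equals $(K_ig)(t_q)$ for $\beta=b$, $X_j=S_j[g]$, and equals $\Delta_i(t,t_q)$ for $\beta=a$, $X_j=\xi_j(t)$.

\emph{Step 4: proof of (\ref{c3}).} Step 3 allows $F=V(t)$. Hence
\[
\av{V(t)}^e_\theta-\av{V(t)}^0_\theta=\int_0^1k^{\alpha e}_\theta(U[e],V(t))\,d\alpha\approx(K_ie)(t).
\]

\emph{Step 5: proof of (\ref{c4}).} Identify $V$ with the vector $(V(t_q))_q$, and let $v^e=\av V^e_\theta-w$. It is bounded on $\{|\omega|\leq2\rho\}$. Discarding the constant terms in (\ref{c3}) gives $v^e\approx v^\circ$.

Let $\gamma$ be an independent centered Gaussian vector with covariance
\[
\bar\Delta_{qq'}=\sum_j\E[a_j^2]\,k^0(\xi_j(t_q),\xi_j(t_{q'})),
\]
and let $\mathsf E$ denote its expectation. This covariance does not depend on $\omega$. By (\ref{comp}), (\ref{negl}) and $\sum_j\E a_j^4\leq C\eps^2$, we have $\bar\Delta_{qq'}\approx\Delta_i(t_q,t_{q'})$. For $0\leq\alpha\leq\pi/2$, set
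\[
Y_\alpha=w+v^e+(V-w-v^e)\cos\alpha+\gamma\sin\alpha .
\]
Gaussian integration by parts gives
\[
\frac{d}{d\alpha}\av{\mathsf E\,\Phi(Y_\alpha)}^e_\theta=-\sin\alpha\sum_qk^e_\theta\big(V(t_q),\mathsf E\,\partial_q\Phi(Y_\alpha)\big)+\sin\alpha\cos\alpha\sum_{q,q'}\bar\Delta_{qq'}\av{\mathsf E\,\partial_q\partial_{q'}\Phi(Y_\alpha)}^e_\theta .
\]
Expand $\mathsf E\,\partial_q\Phi(Y_\alpha)$ in powers of $v^e$. The expansion is finite, and its coefficients are deterministic functions of $(V,w)$ of the kind treated in Step 3. Applying that step to each coefficient gives
\[
k^e_\theta\big(V(t_q),\mathsf E\,\partial_q\Phi(Y_\alpha)\big)\approx\cos\alpha\sum_{q'}\Delta_i(t_q,t_{q'})\av{\mathsf E\,\partial_q\partial_{q'}\Phi(Y_\alpha)}^e_\theta .
\]
The derivative in $\alpha$ is therefore $\approx0$, and integration yields
\[
\av{\Phi(V)}^e_\theta\approx\mathsf E\,\Phi(w+v^e+\gamma).
\]
The same argument at $\theta=0$ needs only three derivatives. It gives $\av{\partial\Phi(V)}^e\approx\mathsf E\,\partial\Phi(w+\gamma)$ for each partial derivative $\partial$ of order less than $n$. Summing the Taylor expansion in $v^e$, we conclude that
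\[
\mathsf E\,\Phi(w+v^e+\gamma)\approx\av{\Phi(V+v^e)}^e\approx\av{\Phi(V+v^\circ)}^e .\qedhere
\]
\end{proof}

\subsection{Putting the neuron back}

In the full network, define
\[
\tilde m_j(t)=\av{\xi_j(t)}_\theta-\av{\xi_j(t)},\qquad \tilde r_j(s)=\av{S_j[h_s]}_\theta,\qquad (r_i^\circ,m_i^\circ)=\nabla\Psi_i(y_i^\circ).
\]

\begin{lemma}\label{back}
For deterministic $\psi$ with $|\psi|\leq C_0$,
\begin{gather}
\av{N_i(\psi)}_\theta-\av{N_i(\psi)}\approx(\psi,m_i^\circ),\qquad \tilde m_i\approx hm_i^\circ,\qquad \tilde r_i\approx h^\dagger r_i^\circ,\label{b1}\\
v^\circ\approx\sum_jW_{ij}\tilde m_j-K_i\tilde m_i-\sum_jW_{ij}^2\,hc_j\,\tilde r_i,\label{b2}\\
u^\circ\approx\vartheta_i+\sum_jW_{ji}\tilde r_j-\sum_jW_{ij}W_{ji}\,(\chi_jh)^\dagger\,\tilde r_i .\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathcal Z^e=\av{e^{\sum_{j\neq i}N_j(\vartheta_j)}}^e$. By (\ref{decomp}), $\av F_\theta=I[F]/I[1]$, where
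\[
I[F]=\int\pi(dx)\,\mathcal E(x)\,\av{F\,L_i(x,V)}^{\xi[x]}_\theta,\qquad \mathcal E(x)=e^{x(\vartheta_i)}\mathcal Z^{\xi[x]}/\mathcal Z^0 .
\]
By (\ref{c1}),
\[
\log\mathcal E(x)=x(\vartheta_i)+\int_0^1\av{U[\xi[x]]}^{\alpha\xi[x]}_\theta\,d\alpha\approx x(u^\circ).
\]
Neither side has a constant term. On $\{|\omega|\leq2\rho\}$, both have norm bounded by a polynomial in $|x|$. Their exponentials are finite sums, so $\mathcal E(x)\approx e^{x(u^\circ)}$, with a constant polynomial in $|x|$.

Next, expand $\exp(-\int\phi_i\,dt)$ in (\ref{lik}) as a power series. The term of order $\ell$ is $1/\ell!$ times an integral over $(0,T]^\ell$ of functions $\Phi$ with $p=|x|+\ell$ and size at most $C^{1+p}$. The same holds for $L_i'[h_s]=S_i[h_s]L_i$. The errors in Lemma \ref{cavity}, with $e=\xi[x]$, can therefore be summed over $\ell$ and integrated against $\pi(dx)$. So we may use that lemma inside $I$ with $\Phi=L_i$ or $\Phi=L_i'[h_s]$. Division by $I[1]$ preserves $\approx$, because $I[1]$ has bounded norm and constant term $1$.

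For $F=N_i(\psi)$ or $F=S_i[h_s]$, equations (\ref{c4}) and (\ref{decomp}) now give
\[
\av F_\theta\approx\av{Fe^{N_i(u^\circ)}}^{i,v^\circ}\big/\av{e^{N_i(u^\circ)}}^{i,v^\circ},
\]
where the score on the right is evaluated at the input $V_i+v^\circ$. The right side equals $\av{N_i(\psi)}+(\psi,m_i^\circ)$ in the first case and $(h_s,r_i^\circ)$ in the second. This proves (\ref{b1}), whose middle relation is the case $\psi=h(t-\cdot)$.

Finally, (\ref{c1})--(\ref{c3}) give
\begin{align*}
\av{(V(t)-\av{V(t)}^0)\,\Phi}^e_\theta&\approx\av{\Phi'[\Delta_i(t,\cdot)]}^e_\theta+\big(v^\circ(t)+(K_ie)(t)\big)\av\Phi^e_\theta,\\
\av{U[h_s]\,\Phi}^e_\theta&\approx\av{\Phi'[K_ih_s]}^e_\theta+\big(u^\circ(s)-\vartheta_i(s)\big)\av\Phi^e_\theta .
\end{align*}
Using these inside $I$ with $\Phi=L_i$, we obtain
\begin{align*}
\av{V_i(t)}_\theta-\av{V(t)}^0&\approx\av{S_i[\Delta_i(t,\cdot)]}_\theta+v^\circ(t)+(K_i\av{\xi_i}_\theta)(t),\\
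\sum_jW_{ji}\tilde r_j(s)&\approx\av{S_i[K_ih_s]}_\theta+u^\circ(s)-\vartheta_i(s).
\end{align*}
Discard the constant terms in the first line. By linearity of the score, $\av{S_i[hf]}_\theta=(f,\tilde r_i)$ for any bounded function $f$ that does not depend on the spikes. With the definitions of $\Delta_i$ and $K_i$, the two lines become (\ref{b2}) and (\ref{b3}).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{appC}

The bound $\sum_{\bi}(k^{\bi})^2\leq Cd$ follows from Lemma \ref{tensor} with $F=N_{i_n}(\psi_n)$, summed over $i_n$. We turn to (\ref{maineq}), working on $\Omega$. For $\mathcal A$-valued fields, define
\[
\nu(y)^2=\sup_t\frac1d\,\E\Big[\mathbf 1_\Omega\sum_i\|y_i(t)\|^2\Big],\qquad \nu_\infty(y)=\sup_t\|y(t)\|_\op .
\]
Multiplication by a matrix of bounded operator norm is bounded for both $\nu$ and $\nu_\infty$, even if the matrix depends on $W$. By Minkowski's inequality, so is an integral operator whose kernel consists of such matrices. We call these kernels bounded.

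\emph{The resolvent.} We have
\[
\bB\bH(v,u)=\big(M\chi v+(Mc-\Delta\chi^\dagger)u,\ G^\dagger u\big).
\]
On $\Omega$, the sums $\sum_jW_{ij}^2$ and $\sum_j|W_{ij}W_{ji}|$ are at most $\rho^2$. By the remarks following (\ref{meas}), the operators $M\chi$, $G$ and $Mc-\Delta\chi^\dagger$ have bounded kernels, and the first two are causal. The $p$th power of a bounded causal kernel is bounded by $C^p/(p-1)!$. Since $\bB\bH$ is block triangular, the series $\bR=\sum_p(\bB\bH)^p$ converges, and $\bR-1$ has a bounded kernel.

\emph{The tree equation.} Let $\bJ=(0,\vartheta)$ and
\[
\mathcal N(y)=\nabla\Psi(y)-\bH y=\sum_{p=2}^{n-1}\frac1{p!}\Psi^{(p+1)}[y,\dots,y,\,\cdot\,].
\]
For fields without constant term, consider the equation
\begin{equation}\label{tap}
\hat y=\bJ+\bB\nabla\Psi(\hat y),\qquad\text{or equivalently}\qquad \hat y=\bR\bJ+\bR\bB\,\mathcal N(\hat y).
\end{equation}
The part of $\mathcal N(y)$ of degree at most $\ell$ in $\theta$ depends only on the part of $y$ of degree less than $\ell$. Hence (\ref{tap}) has a unique solution. Since $1+\bH\bR\bB=\bR^\dagger$,
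\begin{equation}\label{out}
(\hat r,\hat m):=\nabla\Psi(\hat y)=\bH\bR\bJ+\bR^\dagger\mathcal N(\hat y).
\end{equation}

We claim that $\tau^{\bi}$ is the coefficient of $\theta_{i_11}\cdots\theta_{i_{n-1},n-1}$ in $(\psi_n,\hat m_{i_n})$. For $n=2$, equation (\ref{tap}) gives $\hat u=\vartheta+G^\dagger\hat u$ and $\hat m=G\hat m+\Lambda\hat u$, which is (\ref{cov}). For $n\geq3$, take a set $E\subset\{1,\dots,n-1\}$. The coefficient of $\prod_{a\in E}\theta_{i_aa}$ in $\mathcal N(\hat y)$ is the sum of $\Psi^{(p+1)}[\hat y^{E_1},\dots,\hat y^{E_p},\,\cdot\,]$ over the unordered partitions of $E$ into $p\geq2$ blocks. Here $\hat y^{E_q}$ denotes the corresponding coefficient of $\hat y$. Iterating this with (\ref{tap}), and finishing with (\ref{out}), produces each tree exactly once, with the value assigned to it in the text.

\emph{Stability.} The operator $\bB$ acts on $(r,m)$ by first forming $(h^\dagger r,hm)$, and then applying $W$, $W^{\mathsf T}$ or a bounded kernel. By (\ref{meas}), when $(r,m)=\mathcal N(y)$, the components of $(h^\dagger r,hm)$ at neuron $i$ and time $t$ are finite sums of terms
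\begin{equation}\label{prod}
\int\kappa_i(t;t_1,\dots,t_p)\,y_i(t_1)\cdots y_i(t_p)\,d\mu_p,\qquad |\kappa_i|\leq C,\quad 2\leq p<n,
\end{equation}
where each factor is $v_i$ or $u_i$. By (\ref{had}), such a term has norm $\nu_\infty$ at most $C\nu_\infty(y)^p$. Since $\nu_\infty(\bJ)\leq C$, induction on the degree in (\ref{tap}) gives $\nu_\infty(\hat y)\leq C$. In particular, $\|\hat y_i(t)\|\leq C$ for all $i$ and $t$.

On $\Omega$, every principal submatrix of $W$ has norm at most $\rho$, and $|\omega|\leq2\rho$ for every $i$. Lemma \ref{back} therefore applies to every neuron. Substituting (\ref{b1}) in (\ref{b2}) and (\ref{b3}), we find that $y^\circ=(y_i^\circ)_i$ satisfies
\[
y^\circ=\bJ+\bB\nabla\Psi(y^\circ)+\eta,\qquad \nu(\eta)\leq C\eps .
\]
Subtracting (\ref{tap}) gives
\[
y^\circ-\hat y=\bR\bB\big(\mathcal N(y^\circ)-\mathcal N(\hat y)\big)+\bR\eta .
\]
Both $y^\circ_i(t)$ and $\hat y_i(t)$ are bounded and have no constant term. Let $\delta_\ell$ be the norm $\nu$ of the part of $y^\circ-\hat y$ of degree at most $\ell$. Replacing the factors in (\ref{prod}) one at a time gives
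\[
\delta_\ell\leq C\delta_{\ell-1}+C\eps,\qquad \delta_0=0 .
\]
Hence $\nu(y^\circ-\hat y)\leq C\eps$.

\emph{Conclusion.} The quantities $(\psi_n,m_i^\circ)$ and $(\psi_n,\hat m_i)$ are also sums of terms of the form (\ref{prod}), now with $1\leq p<n$. The last bound and the first relation in (\ref{b1}) thus give
\[
\E\Big[\mathbf 1_\Omega\sum_i\big\|\av{N_i(\psi_n)}_\theta-\av{N_i(\psi_n)}-(\psi_n,\hat m_i)\big\|^2\Big]\leq C\eps^2d .
\]
For $i=i_n$, the coefficient of $\theta_{i_11}\cdots\theta_{i_{n-1},n-1}$ inside the norm is $k^{\bi}-\tau^{\bi}$. Distinct choices of $(i_1,\dots,i_{n-1})$ give distinct monomials, so (\ref{maineq}) follows. \qed

\begin{thebibliography}{99}
\bibitem{Hawkes} A. G. Hawkes, Biometrika \textbf{58}, 83 (1971).
\bibitem{Pernice} V. Pernice, B. Staude, S. Cardanobile, and S. Rotter, PLoS Comput. Biol. \textbf{7}, e1002059 (2011).
\bibitem{JHR} S. Jovanovi\'c, J. Hertz, and S. Rotter, Phys. Rev. E \textbf{91}, 042802 (2015), arXiv:1409.5353.
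\bibitem{Oakes} A. G. Hawkes and D. Oakes, J. Appl. Probab. \textbf{11}, 493 (1974).
\bibitem{BM} P. Br\'emaud and L. Massouli\'e, Ann. Probab. \textbf{24}, 1563 (1996).
\bibitem{GS} I. Ginzburg and H. Sompolinsky, Phys. Rev. E \textbf{50}, 3171 (1994).
\bibitem{Lindner} B. Lindner, B. Doiron, and A. Longtin, Phys. Rev. E \textbf{72}, 061919 (2005).
\bibitem{Trousdale} J. Trousdale, Y. Hu, E. Shea-Brown, and K. Josi\'c, PLoS Comput. Biol. \textbf{8}, e1002408 (2012).
\bibitem{Ocker} G. K. Ocker, K. Josi\'c, E. Shea-Brown, and M. A. Buice, PLoS Comput. Biol. \textbf{13}, e1005583 (2017).
\bibitem{ShenHu} X. Shen and Y. Hu, arXiv:2508.05288 (2025).
\bibitem{Clark} D. G. Clark, \emph{Linear equivalence of nonlinear recurrent neural networks}, arXiv:2604.23489 (2026).
\bibitem{Wakhloo} A. J. Wakhloo, \emph{Solution of a chaotic neural network at fixed connectivity}, arXiv:2604.24141 (2026).
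\bibitem{WM} A. J. Wakhloo and S. Mizera, \emph{Connectivity from activity in spiking neural networks}, arXiv:2611.21592 (2026).
\bibitem{BAG} G. Ben Arous and A. Guionnet, Probab. Theory Relat. Fields \textbf{102}, 455 (1995).
\bibitem{Erny} X. Erny, E. L\"ocherbach, and D. Loukianova, arXiv:1904.06985 (2019).
\bibitem{PRS} P. Pfaffelhuber, S. Rotter, and J. Stiefel, arXiv:2102.01052 (2021).
\bibitem{ABSY} A. Adhikari, C. Brennecke, P. von Soosten, and H.-T. Yau, arXiv:2102.10178 (2021).
\bibitem{BSXY} C. Brennecke, A. Schertzer, C. Xu, and H.-T. Yau, arXiv:2212.14476 (2022).
\bibitem{TAP} D. J. Thouless, P. W. Anderson, and R. G. Palmer, Philos. Mag. \textbf{35}, 593 (1977).
\bibitem{RH} Y. Roudi and J. Hertz, J. Stat. Mech., P03031 (2011).
\bibitem{BE} D. Bakry and M. \'Emery, in \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123 (Springer, 1985), p. 177.
\bibitem{GoS} F. G\"otze and H. Sambale, arXiv:1803.05190 (2018).
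\bibitem{LZ} S. Li and I. Zadik, arXiv:2611.05831 (2026).
\bibitem{Chatterjee} S. Chatterjee, \emph{Spin glasses and Stein's method}, Probab. Theory Relat. Fields \textbf{148}, 567 (2010).
\bibitem{BvH} A. S. Bandeira and R. van Handel, Ann. Probab. \textbf{44}, 2479 (2016).
\end{thebibliography}

\end{document}
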